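# Five encoders defeat the Shannon bound: universality and forbidden minors in multilevel diversity coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Weber and Walsh asked whether the Shannon outer bound is tight for every multilevel diversity coding system (MDCS), and whether sufficiency of their code classes is characterized by finitely many forbidden minors. We answer both questions negatively, using a sharper form of their rate-region theorem. For one system with two sources and five encoders, the Shannon bound is not tight, linear codes are insufficient, and the rate region is not polyhedral. Two-source systems in which every decoder reads at most two encoders already encode the entire almost entropic cone.

## 1. Setting and previous work

An MDCS has independent i.i.d. sources of entropies $x_1,\dots,x_K$ and a set $E$ of encoders. Encoder $v$ sees all sources and has rate $R_v$. A decoder is a nonempty set $A\subseteq E$ with a level $\ell(A)$. It must recover the first $\ell(A)$ sources from the outputs of $A$, with vanishing error probability. Write $R(A)=\sum_{v\in A}R_v$. For $K=2$, call the sources $X,Y$ and their entropies $x,y$.

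An instance is *valid* (conditions C1–C5 of [1]) if:

- no decoder is contained in another of the same or lower level;
- distinct encoders are read by distinct nonempty sets of decoders;
- every level occurs.

We use five cones of points $p=(x_1,\dots,x_K;R)\ge0$.

- $\mathcal R$ is the closure of the set of achievable points.
- $\mathcal R_{\rm Sh}$ is the Shannon outer bound. It consists of the points for which some polymatroid on the sources and encoders satisfies the independence, encoding, decoding and rate constraints.
- $\mathcal R_q$ is the closed convex cone generated by $\mathbb F_q$-linear vector codes.
- $\mathcal R_{s,q}$ and $\mathcal R_{\rm sp}$ are the scalar-linear and superposition regions of [1], recalled in Section 6.

Let $\Gamma$ be the cone of polymatroids and $\bar\Gamma^*$ the closure of the set of entropy functions. Let $\Lambda_q$ be the closed convex cone generated by *rank functions* $A\mapsto\dim C_A$, where $C\subseteq\bigoplus_v\mathbb F_q^{n_v}$ is a subspace and $C_A$ is its projection. Then $\Lambda_q\subseteq\bar\Gamma^*\subseteq\Gamma$.

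Each of these three convex cones contains the functions $r_S(A)=\mathbf 1[A\cap S\ne\emptyset]$. Each is preserved by substitutions $g(A)=h(\bigcup_{v\in A}\sigma(v))$. We use conditional-entropy and mutual-information notation for all polymatroids.

**Best previous results.**

- Li, Weber and Walsh [1, Theorem 1] express $\mathcal R$ through entropy functions of $|E|+K$ variables. A theorem of Chan and Grant [2] gives such a formula directly in terms of $\bar\Gamma^*$, with the same number of variables.
- The Shannon bound is tight, and linear codes attain it, for one source and for at most three encoders [3]. The journal version of [1] proves the same by computation for all instances with $K\le3$ and $|E|\le4$. It also holds for two sources with at most three level-1 decoders [4].
- In [1], 12 forbidden minors are found for scalar binary codes and 26 for superposition. The two questions above are posed in the conclusion of its arXiv version.
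- Chan and Grant [2] encode $\bar\Gamma^*$ in networks with two nested messages. Their construction uses relay nodes that see only part of the data. An MDCS has no such nodes.

## 2. Results

**Theorem 1 (rate region).** Let $K\ge2$.

(a) A point $p\ge 0$ lies in $\mathcal R$ if and only if some $g\in\bar\Gamma^*$ on the $|E|+K-2$ elements $E\cup\{V_2,\dots,V_{K-1}\}$ satisfies
$$g(v)\le R_v\quad(v\in E),\qquad g_{k-1}(A)-g_k(A)\ge x_k\quad(A\text{ a decoder},\ 1\le k\le\ell(A)).$$
Here $g_0=R$, $g_1=g$, $g_K=0$, and $g_k(A)=g(A\mid V_2\cdots V_k)$ for $1<k<K$.

(b) Let $K=2$. Call a polymatroid $g$ on $E$ a *witness* for $p$ if

- (W1) $g(v)\le R_v$ for every encoder $v$;
- (W2) $g(A)\le R(A)-x$ for every decoder $A$;
- (W3) $g(B)\ge y$ for every level-2 decoder $B$.

Then $p$ lies in $\mathcal R_{\rm Sh}$, $\mathcal R$ or $\mathcal R_q$ if and only if it has a witness in $\Gamma$, $\bar\Gamma^*$ or $\Lambda_q$, respectively. The witness can be chosen with $g(E)\le y$.

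Let $\mathsf V$ be the valid instance on encoders $a,b,c,d,e$ with decoders
$$\text{level 1: }\ ab,\ ac,\ ad,\ bc,\ bd,\ e;\qquad\text{level 2: }\ ae,\ be,\ cde,\ abc,\ abd.$$

**Theorem 2 (five encoders).** For $\mathsf V$:

1. $\mathcal R\ne\mathcal R_{\rm Sh}$.
2. Linear codes do not achieve $\mathcal R$, even with time-sharing between fields.
3. $\mathcal R$ is not polyhedral.

For every $m\ge5$ and $2\le K\le2^m-1$, some valid instance with $K$ sources and $m$ encoders has all three properties.

By [1], five encoders is the minimum when $K=2$ or $3$. The only sizes left undecided are four encoders with $4\le K\le15$.

Call an instance *graphic* if every decoder reads at most two encoders. Its *graph* has vertex set $E$, and its edges are the two-encoder decoders.

**Theorem 3 (universality).** For every $n\ge2$ and odd $\gamma\ge3$ there are an explicit valid two-source graphic instance $\mathsf U_{n,\gamma}$ of girth at least $\gamma$ and an explicit integer linear map $L$ with the following property. For every $h:2^{[n]}\to\mathbb R$ with $h(\emptyset)=0$,
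$$L(h)\in\mathcal R\iff h\in\bar\Gamma^*,\qquad L(h)\in\mathcal R_{\rm Sh}\iff h\in\Gamma,\qquad L(h)\in\mathcal R_q\iff h\in\Lambda_q .$$

Yashfe [8] proved that membership of an integer vector in $\bar\Gamma^*$ is undecidable, with $n$ part of the input. Hence **membership of an integer point in the rate region of a two-source graphic MDCS is undecidable**. Sun [9] proved that $\Lambda_q$ is not semialgebraic for $n\ge20$, so neither is $\mathcal R_q(\mathsf U_{20,\gamma})$.

A *minor* is obtained by source deletion, encoder deletion and encoder contraction, as in [1]. The fourth operation of [1], unification, is treated at the end of Section 6.

**Theorem 4 (no finite list of forbidden minors).** Fix $q$ and one of the properties
$$\mathcal R_q=\mathcal R,\qquad\mathcal R_{s,q}=\mathcal R,\qquad\mathcal R_{\rm sp}=\mathcal R,\qquad\mathcal R_{\rm Sh}=\mathcal R .$$
For every $m$, some valid instance with at most two sources lacks the property, while all its minors with at most $m$ encoders have it. So each property has infinitely many minimal forbidden minors.

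## 3. Proof of Theorem 1

By (W1) and subadditivity, $R-g$ is monotone. Thus (W2) for a set implies (W2) for its supersets.

### General codes

*Converse.* Take a code of length $n$ with source blocks $M_k$ and outputs $U_v$. Put $V_k=M_k$ and $g=\frac1nH(\,\cdot\mid M_1)$. Then $g(v)\le R_v$, and for every $k$,
$$g_{k-1}(A)-g_k(A)\ge\tfrac1n I(U_A;M_k\mid M_1\cdots M_{k-1}).$$
By Fano's inequality the right side is $x_k-o(1)$ when $k\le\ell(A)$. All values of $g$ are at most $x_2+\dots+x_K$, so we can pass to a limit. The same compactness handles the closure in the definition of $\mathcal R$.

*Achievability.* Approximate $g$ within $\varepsilon$ by an entropy function. Replace $R_v$ by $R_v+2\varepsilon$ and $x_k$ by $\max(x_k-5\varepsilon,0)$. We may thus assume that $g$ is the entropy function of finite random variables $(Z_v)_{v\in E},V_2,\dots,V_{K-1}$, and that all the inequalities are strict, except possibly those with $x_k=0$.

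By source coding, replace source $k$ by a message $m_k$ of rate arbitrarily close to $x_k$. This message is constant if $x_k=0$.

Put $V_K=Z_E$. For $k=2,\dots,K$, draw a length-$n$ codeword for each $(m_2,\dots,m_k)$, letter by letter from $P_{V_k\mid V_2\cdots V_{k-1}}$ given its ancestors. This is the usual layered broadcast codebook [10]. Call the last-layer codeword $z=(z_v)$.

Let $G_v$ be a cyclic group of order $\lfloor2^{nR_v}\rfloor$, and put $G_A=\prod_{v\in A}G_v$. Since $g(v)<R_v$, there is a map $\phi_v$ into $G_v$ that is injective on strongly typical $Z_v$-sequences. Independently for each $m_1$, draw $\tau(m_1)$ uniformly from $G_E$. Send
$$U_v=\phi_v(z_v)+\tau_v(m_1).$$

Let $C_A\subseteq G_A$ be the image of the typical $Z_A$-sequences. Decoder $A$ looks for the unique $m_1'$ with $U_A-\tau_A(m_1')\in C_A$. The true message passes with probability tending to 1. Each other message passes with probability
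$$|C_A|/|G_A|\le2^{-n(R(A)-g(A)-\delta)},$$
where $\delta>0$ is as small as we like. So the decoder finds $m_1$, and then $z_A$.

It next decodes $m_2,\dots,m_{\ell(A)}$ successively by joint typicality. The packing lemma [10] applies because
$$x_k<g_{k-1}(A)-g_k(A)=I(V_k;Z_A\mid V_2\cdots V_{k-1}).$$
This proves (a), and (b) for $\mathcal R$.

### Linear codes

A linear code has the form $U=\tau(m_1)+z(m_2)$. Let $C$ be the image of $z$, and put $g(A)=\dim C_A\le y$. Decoder $A$ recovers $m_1$ exactly when $\tau_A$ is injective modulo $C_A$. It then recovers $m_2$ exactly when $z_A$ is injective. These conditions make $g$ a witness. Conic combinations and limits give the converse for $\mathcal R_q$.

Now let $p$ be an integer point witnessed by the rank function of $C$. By (W1), we may take $C\subseteq\bigoplus_v\mathbb F_q^{R_v}$. Extend scalars to $\mathbb F_Q$, where $Q=q^N$, and choose uniformly random linear maps
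$$\tau:\mathbb F_Q^x\to\bigoplus_v\mathbb F_Q^{R_v},\qquad z:\mathbb F_Q^y\to C.$$
By (W2), (W3) and a union bound over lines, each required injectivity fails with probability less than $1/(Q-1)$. For large $Q$, some choice satisfies them all. So an $\mathbb F_q$-linear code achieves $Np$ exactly.

Finally, any witness in $\Lambda_q$ is within $\varepsilon$ of $g'/M$, where $g'$ is a rank function and $M$ is arbitrarily large. This $g'$ witnesses the integer point
$$\big(\lfloor Mx\rfloor,\ \max(\lfloor M(y-\varepsilon)\rfloor,0);\ \lceil M(R_v+\varepsilon)\rceil\big).$$
Letting $M\to\infty$ and $\varepsilon\to0$ gives $p\in\mathcal R_q$.

### The Shannon bound

If a polymatroid $f$ on $E\cup\{X,Y\}$ certifies $p\in\mathcal R_{\rm Sh}$, then $g=f(\,\cdot\mid X)$ is a witness with $g(E)\le y$.

For the converse we use a Higgs-type lift. Given a witness $g$, extend $R$ by $R_X=x$ and $R_Y=y$, and set
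$$\hat g(S)=\min\{y,\ g(S\cap E)+y\,r_Y(S)\},\qquad f(S)=\min\{R(S),\ \hat g(S)+x\}.$$
The truncation $\hat g$ is a polymatroid, and $R-\hat g$ is monotone. Therefore
$$R(S)+\hat g(T)\ge R(S\cap T)+\hat g(S\cup T).$$
This is the mixed case of submodularity for $f$. The other cases and monotonicity are immediate.

We have $f(X)=x$, $f(Y)=y$ and $f(v)\le R_v$. Also $f(S)=x+y$ whenever $X,Y\in S$. For a decoder $A$, (W2) gives $f(A)=f(AX)=\hat g(A)+x$. At level 2 this equals $x+y$, by (W3). Thus $f$ certifies $p\in\mathcal R_{\rm Sh}$. ∎

## 4. Proof of Theorem 2

Let $\mathcal P=\{ab,ac,ad,bc,bd\}$. For a polymatroid $g$, define
$$\begin{aligned}
\square&=I(a;b|c)+I(a;b|d)+I(c;d)-I(a;b)\\
&=\textstyle\sum_{P\in\mathcal P}g(P)-g(a)-g(b)-g(cd)-g(abc)-g(abd),\\
\Delta&=I(a;c|b)+I(b;c|a)\\
&=2g(ab)+g(ac)+g(bc)-g(a)-g(b)-2g(abc).
\end{aligned}$$
Ingleton's inequality [11] says that $\square\ge0$ on every $\Lambda_q$.

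Every witness for $\mathsf V$ satisfies
$$g(P)\le R(P)-x\ \ (P\in\mathcal P),\qquad g(a),g(b),g(cd)\ge x+y-R_e,\qquad g(abc),g(abd)\ge y.\tag{1}$$
The middle bounds follow from $g(e)\le R_e-x$ and (W3) for $ae$, $be$ and $cde$. Define
$$\begin{aligned}
F&=3R_a+3R_b+2R_c+2R_d+3R_e-8x-5y,\\
G&=3R_a+3R_b+2R_c+2R_e-6x-4y,\\
J&=R_a+R_b+2R_c+R_d+R_e-3x-2y.
\end{aligned}$$
Substituting (1), and using $g(c)\ge g(cd)-R_d$ for the last bound, gives
$$\square\le F(p),\qquad\Delta\le G(p),\qquad I(a;b|c)\le J(p).\tag{2}$$
The next lemma shows that the first two bounds lose nothing.

**Lemma 5.** For every $h\in\bar\Gamma^*$ on $\{a,b,c,d\}$, some $p\in\mathcal R(\mathsf V)$ has $F(p)=\square(h)$ and $G(p)=\Delta(h)$.

*Proof.* Both $\square$ and $\Delta$ vanish on $r_a,r_b,r_c,r_d,r_{ad},r_{bd}$. Add nonnegative multiples of these to $h$ in three steps, each preserving the earlier equalities.

1. Using $r_{ad}$ or $r_{bd}$, arrange $h(ac)+h(bd)=h(ad)+h(bc)$.
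2. Using $r_c$ or $r_d$, arrange $h(abc)=h(abd)$.
3. Using $r_a$, $r_b$ and $r_c+r_d$, arrange $h(a)=h(b)=h(cd)=:\mu$.

Now put $y=h(abc)\ge\mu$. There are reals $\lambda_i$ with $\lambda_i+\lambda_j=h(ij)$ for all $ij\in\mathcal P$. Indeed, solve the equations for $ab,ac,bc,ad$; step 1 then gives the one for $bd$.

Choose $x\ge0$ so large that $R_i:=\lambda_i+x/2\ge h(i)$ for $i=a,b,c,d$. Put $R_e=x+y-\mu$. Then
$$g(A)=h(A\setminus e)+(y-\mu)\,r_e(A)$$
is an almost entropic witness. For (W2), note that every level-2 decoder contains a level-1 decoder. All the bounds in (1) are equalities, so $F(p)=\square(h)$ and $G(p)=\Delta(h)$. ∎

We need two known facts about entropy, and include short proofs. The first is due to Matúš [5]. Its case $s=1$ is the Zhang–Yeung inequality [6].

**Lemma 6.** On $\bar\Gamma^*$, for every integer $s\ge1$,
$$s\,\square+I(a;b|c)+\tfrac{s(s+1)}2\Delta\ge0.$$

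*Proof.* All random variables satisfy
$$I(a;b|T)=I(a;b|TW)+I(ab;W|T)-I(a;W|bT)-I(b;W|aT).\tag{3}$$
Let $W$ consist of $k$ samples from $P_{c|ab}$, independent of each other and of $(c,d)$ given $(a,b)$. Put
$$j_k=I(a;b|W),\qquad\omega=I(ab;W),\qquad\theta=I(a;W|b)+I(b;W|a)\le k\Delta.$$
Then (3) gives $I(a;b)=j_k+\omega-\theta$. For $T\in\{c,d\}$, (3) and conditional independence give
$$I(a;b|T)\ge I(a;b|TW)+\omega-I(T;W)-\theta.$$
Moreover $I(c;W)+I(d;W)\le I(c;d)+\omega$, and $I(a;b|cW)=j_{k+1}$. Hence $\square\ge j_{k+1}-j_k-k\Delta$. Sum over $k=1,\dots,s$ and use $j_1=I(a;b|c)$. ∎

The second fact underlies the non-polyhedrality of $\bar\Gamma^*$ in [5, 7].

**Lemma 7.** There are distributions with $\square<0$ and $\Delta/|\square|$ arbitrarily small.

*Proof.* Let $d$ be uniform on $\{\pm1\}$. Obtain $a$ and $b$ by flipping $d$ independently with small probability $\delta$. Put $\pi=2\delta(1-\delta)$ and $\rho=\pi/(1-2\delta)$. If $a\ne b$, set $c=-d$. If $a=b$, set $c=a$ with probability $(1+\rho)/2$ and $c=-a$ otherwise.

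By sign symmetry, $c$ is uniform. Also $\mathbb E[cd]=-\pi+\rho(1-2\delta)=0$. So $I(c;d)=0$, and $I(a;b|d)=0$ by construction. By (3), $\square=\Delta-I(ab;c)$.

Let $\varphi(t)=1-H_2(\frac{1+t}2)$, where $H_2$ is the binary entropy. Then
$$I(ab;c)=(1-\pi)\varphi(\rho),\qquad I(a;c)=I(b;c)=\varphi((1-\pi)\rho).$$
Since $\varphi(t)\sim t^2/(2\ln2)$, the ratio of these quantities tends to 1 as $\delta\to0$. Hence $\Delta=2I(ab;c)-2I(a;c)=o(I(ab;c))$. ∎

By Theorem 1, (2) and Lemma 6, every point of $\mathcal R(\mathsf V)$ satisfies
$$sF+J+\tfrac{s(s+1)}2G\ge0\qquad(s=1,2,\dots).\tag{4}$$

**Part 1.** For $s=1$, inequality (4) reads
$$7R_a+7R_b+6R_c+3R_d+6R_e\ge17x+11y.$$
The point $(x,y;R_a,\dots,R_e)=(1,8;4,4,2,2,5)$ violates it, since $104<105$.

Let $\nu$ be the Vámos polymatroid on $\{a,b,c,d\}$. It has value 2 on singletons, 3 on $\mathcal P$, and 4 on all other nonempty sets. Then $\nu+2r_a+2r_b+4r_e$ is a witness for this point, which therefore lies in $\mathcal R_{\rm Sh}$. (The Vámos matroid was first used in network coding in [12].)

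**Part 2.** By (2) and Ingleton's inequality, $F\ge0$ on every $\mathcal R_q$, and hence on their closed convex hull. Lemmas 5 and 7 give points of $\mathcal R$ with $F<0$.

**Part 3.** Consider the image of $\mathcal R$ under the linear map $(F,G)$. By Lemmas 5 and 7, it contains points $(-1,\varepsilon)$ with $\varepsilon\to0$. It does not contain $(-1,0)$, since (4) would then give $J\ge s$ for all $s$. So the image is not closed. A linear image of a polyhedral cone is closed, so $\mathcal R$ is not polyhedral.

**Other sizes.** To add an encoder, give it its own singleton level-1 decoder. The old regions are projections of the new ones.

To add a source, extend $\ell$ to all subsets of $E$: let $\ell(S)$ be the largest level of a decoder inside $S$, or 0 if there is none. If $K<2^m-1$, some value $k$ is taken twice. Choose a maximal set $S$ with $\ell(S)=k$. Insert a new source after the $k$-th, shifting the higher levels up by one. Make $S$ a decoder of level $k+1$, replacing any old decoder on $S$.

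The result is valid, and setting the new source's entropy to zero recovers the old regions. All three properties persist under both steps. ∎

Splitting the encoders of $\mathsf V$ into unit-rate edges at an integer point of $\mathcal R$ with $F<0$ gives a combination network in the sense of [4]. It has six public receivers, and all linear schemes are suboptimal on it. This includes the block Markov scheme of [4], for which the authors knew no suboptimal example.

## 5. Proof of Theorem 3

As in [2], we force all conditional entropies of $h$. Here this must be done without relay nodes.

**Construction.** Put $y=h([n])$ and $x=2y$. Each *core* encoder $v$ is either *low* or *high*, and carries a number $\kappa_v$.

- For each $i\in[n]$, take a low encoder $z_i$ with $\kappa=h(i)$.
- For each nonempty $A\subset[n]$ and $i\notin A$, take high encoders $s_{A,i}$ and $t_{A,i}$, with $\kappa=y-h(i|A)$ and $\kappa=h(i)$ respectively. Together they form a level-2 decoder.
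- Join $z_i$ to $t_{A,i}$, and each $z_j$ with $j\in A$ to $s_{A,i}$, by a path with $\gamma$ edges and new interior vertices. Vertices on a path alternate low and high. Interior vertices of a path from $z_j$ have $\kappa=h(j)$. Every path edge is a level-1 decoder.

Finally, give each core encoder $v$ a new *pendant* encoder $v^*$, a level-1 decoder $\{v^*\}$, and a level-2 decoder $\{v,v^*\}$. The point $L(h)$ consists of $x$, $y$ and the rates
$$R_v=y\ \ (v\text{ low}),\qquad R_v=y+\kappa_v\ \ (v\text{ high}),\qquad R_{v^*}=3y-\kappa_v.$$

The instance does not depend on $h$. It is valid: the pendant decoders distinguish all encoders, and the only containments between decoders are $\{v^*\}\subset\{v,v^*\}$. The edges $s_{A,i}t_{A,i}$ form a matching, so every cycle contains a whole path. Thus the girth is at least $\gamma$.

Let $\mathcal C$ be $\Gamma$, $\bar\Gamma^*$ or $\Lambda_q$. By Theorem 1, it suffices to show that $L(h)$ is nonnegative and has a witness in $\mathcal C$ exactly when $h\in\mathcal C$.

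**A witness forces $h\in\mathcal C$.** Take a witness $g\in\mathcal C$ with $g(E)\le y$. The pendant decoders give $g(v^*)\le y-\kappa_v$ and $g(vv^*)\ge y$. Hence $g(v)\ge\kappa_v$ for every core encoder $v$.

On a path edge with $u$ low and $w$ high, (W2) gives $g(uw)\le\kappa_w$. Hence $g(w)=\kappa_w$ and $g(u|w)=0$. If $\kappa_u=\kappa_w$, then also $g(w|u)=0$.

Write $s=s_{A,i}$ and $t=t_{A,i}$. Following the paths gives $g(z_A|s)=0$ and $g(t|z_i)=0$. Therefore
$$g(z_i|z_A)\ge g(z_i|s)\ge g(t|s)\ge y-\kappa_s=h(i|A).$$
The resulting inequality also holds for $A=\emptyset$, because $g(z_i)\ge h(i)$.

Sum these inequalities along any maximal chain of subsets of $[n]$. The right sides total $y$, and the left sides total $g(z_{[n]})\le y$. So all of them are equalities. Thus $h(A)=g(z_A)$ for all $A$, and $h\in\mathcal C$.

**Every $h\in\mathcal C$ gives a witness.** Here $0\le\kappa_v\le y$, so $L(h)\ge0$. Put $\sigma(v)=\{j\}$ if $v$ is $z_j$ or an interior vertex of a path from $z_j$. Put $\sigma(t_{A,i})=\{i\}$, $\sigma(s_{A,i})=A$ and $\sigma(v^*)=\emptyset$. Define
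$$g(S)=h\Big(\bigcup_{v\in S}\sigma(v)\Big)+\sum_{s_{A,i}\in S}\big(y-h(A\cup i)\big)+\sum_{v^*\in S}(y-\kappa_v).$$
Then $g\in\mathcal C$, and:

- $g(v)=\kappa_v\le R_v$ for core encoders;
- $g(v^*)=R_{v^*}-x$ and $g(vv^*)=y$;
- $g(uw)=\kappa_w=R(uw)-x$ on path edges;
- $g(st)=y\le\kappa_s+\kappa_t=R(st)-x$.

So $g$ is a witness. ∎

## 6. Proof of Theorem 4

Deleting an encoder removes it from every decoder. If this empties a decoder, the sources that decoder demands are deleted. Contracting an encoder removes it together with all decoders that read it. Deleting a source removes it from all demands. Redundant decoders are discarded after each operation.

Thus a minor of a graphic instance is graphic, and its graph is a subgraph of the original graph. If the girth exceeds $m$, every minor with at most $m$ encoders has an acyclic graph.

### Vector codes and the Shannon bound

**Lemma 8.** If a graphic instance with $K\le2$ has an acyclic graph, then $\mathcal R_q=\mathcal R=\mathcal R_{\rm Sh}$.

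*Proof.* Treat $K=1$ as the case $y=0$. The pairs (point, witness) form a rational polyhedral cone. So it suffices to consider an integer point with an integer polymatroid witness $g$.

Root each tree and assign finite sets $S_v$ as follows. A root $v$ receives $g(v)$ new elements. A child $v$ of $u$ receives $g(u)+g(v)-g(uv)$ elements of $S_u$, together with $g(uv)-g(u)$ new elements.

The function $A\mapsto|\bigcup_{v\in A}S_v|$ is a rank function over every field. It agrees with $g$ on vertices and edges, so it is a witness. By Section 3, a linear code achieves a multiple of the point exactly. ∎

On four elements, $\Lambda_q\subsetneq\bar\Gamma^*$ by Lemma 7, and $\bar\Gamma^*\subsetneq\Gamma$ because $\nu$ violates Lemma 6. Theorem 3 therefore gives $\mathcal R_q\subsetneq\mathcal R\subsetneq\mathcal R_{\rm Sh}$ for $\mathsf U_{4,\gamma}$. Take $\gamma>m$ and apply Lemma 8. Because that lemma gives exact codes, the conclusion also holds if $\mathcal R_q$ is defined without closure.

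### Scalar codes

With one source, $\mathcal R$ is the cut-set region $\{R(A)\ge x\text{ for all decoders }A\}$. In a scalar code, each encoder carries the source symbol or nothing. So $\mathcal R_{s,q}$ is generated by the points $(0;R)$ with $R\ge0$ and the points $(1;\mathbf 1_T)$ with $T$ meeting every decoder.

We use Lehman's odd holes [13]. Let the decoders be the edges of a cycle of length $2k+1>m$. The point $x=2$, $R_v=1$ is achievable. It violates $R(E)\ge(k+1)x$, which holds on $\mathcal R_{s,q}$.

In an acyclic minor, the decoder–encoder incidence matrix is totally unimodular. Hence the cut-set polyhedron at $x=1$ has $0/1$ vertices, and scalar codes suffice.

### Superposition

For two sources, $p\in\mathcal R_{\rm sp}$ means that $R=R'+R''$ with $R',R''\ge0$, where $R'(A)\ge x$ for all decoders and $R''(B)\ge y$ for level-2 decoders.

Take a cycle $v_0v_1\cdots v_{2k}$ of length $2k+1>m$. Make its edges level-2 decoders, and add the level-1 decoder $\{v_0\}$. The point with all coordinates 1 is achievable: send the bit $X$ at $v_0$, and then alternate $Y$ and $X+Y$ around the cycle.

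At this point, superposition forces $R'_u+R'_v=1$ on every edge. As the cycle is odd, $R'\equiv\frac12$. This contradicts $R'_{v_0}\ge1$.

Now consider an acyclic minor. With one source, $\mathcal R_{\rm sp}$ is the cut-set region. With two sources, the only possible level-1 decoder is $\{v_0\}$. Properly colour the forest black and white, with $v_0$ black if it is present. Concatenate the compressed sources, $X$ first. A black encoder stores the prefix of normalized length $\min(R_v,x+y)$, and a white encoder stores the suffix of that length. This superposition code achieves every point satisfying the cut-set bounds. ∎

### Unification

Section V of the arXiv version of [1] also allows two encoders to be *unified*, and asserts that this preserves sufficiency of vector codes. That assertion is false.

Choose a spanning tree of the graph of $\mathsf U_{4,3}$. Detach each remaining edge from one of its endpoints, and attach it to a new encoder instead. The result is a valid instance whose graph is a tree, so vector codes suffice by Lemma 8. Unifying each new encoder with the endpoint it replaced restores $\mathsf U_{4,3}$, for which they do not suffice.

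So if unification is allowed, sufficiency of vector codes has no forbidden-minor characterization at all.
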